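\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\fkd}{\mathfrak d}
\newcommand{\fkf}{\mathfrak f}
\newcommand{\fkM}{\mathfrak M}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calB}{\mathcal B}
\newcommand{\calO}{\mathcal O}
\newcommand{\e}{\mathrm e}
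\newcommand{\rmo}{\mathrm o}
\newcommand{\rmK}{\mathrm K}
\newcommand{\rmH}{\mathrm H}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Contracted ideals and their multiples]{Almost Gorenstein Rees algebras of contracted ideals and their multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13A30, 13H10, 13B22, 14B05}
\thanks{{\em Key words and phrases.} almost Gorenstein graded ring, Rees algebra, contracted ideal, integrally closed ideal, rational singularity}

\begin{abstract}
Goto, Matsuoka, Taniguchi, and Yoshida proved that the Rees algebra $\calR(I)$ of an $\m$-primary ideal in a two-dimensional regular local ring is almost Gorenstein if $I$ is integrally closed, or if $I$ is contracted of order at most two. We give a common extension, with a converse, which also holds over rational surface singularities. Namely, $\calR(IL)$ is almost Gorenstein for all integrally closed ideals $L$ if and only if $\calR(I)$ is almost Gorenstein and has multiplicity at most two in codimension one. For contracted $I$, the first of these two conditions can be replaced by the stability of $I$. We then determine the integral closures for which all contracted ideals have almost Gorenstein Rees algebras, and we answer the question of these authors on products of ideals.
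\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a two-dimensional regular local ring with infinite residue field and let $I$ be an $\m$-primary ideal. This paper is concerned with two theorems of Goto, Matsuoka, Taniguchi, and Yoshida on the Rees algebra $\calR(I)=R[It]$. The first says that $\calR(I)$ is an almost Gorenstein graded ring if $I$ is integrally closed \cite{GMTY1}. The second gives the same conclusion if $I$ is contracted and its order $\rmo(I)$ is at most $2$, and it comes with counterexamples of order $3$ \cite[Theorems 1.4 and 1.5]{GMTY}. Our aim is to identify the property behind both theorems, and to show in what sense it is necessary.

Almost Gorenstein rings were introduced in dimension one by Barucci and Fr\"oberg \cite{BF} and by Goto, Matsuoka, and Phuong \cite{GMP}. The following definition is due to Goto, Takahashi, and Taniguchi.

\begin{defn}[\cite{GTT}]
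Let $\calR=\bigoplus_{n\ge0}\calR_n$ be a Cohen-Macaulay graded ring over a local ring $\calR_0$, with graded maximal ideal $\fkM$, graded canonical module $\rmK_\calR$, and $a$-invariant $a$. It is an \emph{almost Gorenstein graded ring} if there is an exact sequence
$$0\to\calR\to\rmK_\calR(-a)\to C\to0$$
of graded modules in which the number $\mu(C)$ of generators of $C$ equals its multiplicity $\e_\fkM(C)$. The case $C=0$ is allowed.
\end{defn}

For Rees algebras, ``almost Gorenstein'' always has this graded meaning below. The first theorem above was extended in \cite{GMTY2} to $p_g$-ideals of Gorenstein normal surface singularities and to the powers of the maximal ideal of a rational singularity. Nearly Gorenstein Rees algebras were recently classified in the regular case by Endo and Yoshida \cite{EY}.

Throughout, $(R,\m,k)$ is a two-dimensional local ring of one of the following kinds:
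\begin{enumerate}[(a)]
\item a regular local ring with $k$ infinite;
\item an excellent normal local domain with a canonical module and a rational singularity, with $k$ algebraically closed.
\end{enumerate}
An $\m$-primary ideal $I$ is \emph{stable} if $I^2=QI$ for a minimal reduction $Q$ of $I$. It is \emph{contracted} if $\m I=yI+\m a$ for some $y\in\m$ and $a\in I$; for regular $R$ this is Zariski's notion \cite[Lemma 2.2]{GMTY}. We set
$$\varepsilon(I)=\max\{\e(\calR(I)_P)\mid P\text{ a prime of height one in }\calR(I)\}.$$
One has $\varepsilon(I)=1$ if $I$ is integrally closed, and $\varepsilon(I)\le\rmo(I)$ if $R$ is regular. The main result is the following.

\begin{thm}\label{main}
For an $\m$-primary ideal $I$ the following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $\calR(IL)$ is almost Gorenstein for $L=R$ and for every integrally closed $\m$-primary ideal $L$.
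\item $\calR(I)$ is almost Gorenstein and $\varepsilon(I)\le2$.
\end{enumerate}
If $I$ is contracted, they are also equivalent to
\begin{enumerate}[$(1)$]
\item[$(3)$] $I$ is stable and $\varepsilon(I)\le2$.
\end{enumerate}
\end{thm}

Ideals of order at most $2$ in a regular local ring are stable \cite[Lemma 3.6]{GMTY}, so both earlier theorems are special cases of $(3)\Rightarrow(1)$. Condition (3) also holds for contracted ideals of every order $\ge2$ that are not integrally closed (Proposition \ref{monomial}). Rationality in (b) cannot be dropped (Remark \ref{rational}). The ideal $I=(x^3,x^2y^5,xy^6,y^7)$, where $\m=(x,y)$, shows that (1) is a real restriction: $\calR(I)$ is almost Gorenstein, while $\calR(I\cdot(x,y^4))$ is not.

The hypothesis $\rmo(I)\le2$ depends only on the integral closure $\ol I$. The next theorem gives the weakest hypothesis on $\ol I$ that yields the same conclusion. Let $Y$ be a regular scheme obtained by blowing up an $\m$-primary ideal, such that $\m\calO_Y$ is invertible. For a closed point $p\in Y$ write $I\calO_{Y,p}=gI_p$, where $g\in\calO_{Y,p}$ and the \emph{transform} $I_p$ has finite colength. We say that $I$ is \emph{contracted from $Y$} if $I=\rmH^0(Y,I\calO_Y)$.

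\begin{thm}\label{transform}
For an integrally closed $\m$-primary ideal $\fka$ the following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $\rmo(\fka_p)\le2$ for every closed point $p\in Y$.
\item Every ideal $I$ that is contracted from $Y$ and has $\ol I=\fka$ is stable and contracted, and all its powers satisfy the conditions of Theorem \ref{main}.
\item $\calR(I)$ is almost Gorenstein for every stable ideal $I$ that is contracted from $Y$ and has $\ol I=\fka$.
\end{enumerate}
\end{thm}

If $R$ is regular and $Y$ is the blow-up of $\m$, the ideals contracted from $Y$ are just the contracted ideals. So the bound $2$ is needed only for the orders of the first quadratic transforms, and there it is exact. For instance, the theorem applies to the ideal $\prod_{i=1}^s(x_i^2,x_iy^4,y^5)$ of order $2s$, where $x_i=x-c_iy$ and the $c_i\in R$ are distinct modulo $\m$.

Finally, \cite[Question 5.2]{GMTY} asks when the Rees algebra of a product $I=I_1\cdots I_r$ of $\m$-primary ideals in a regular local ring is almost Gorenstein. Call the factorization \emph{saturated} if $I_i=I:\prod_{j\ne i}I_j$ for all $i$. Replacing $I_1,\dots,I_r$ one after another by these colon ideals makes any factorization saturated and does not change $I$. Hence the following answers the question.

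\begin{thm}\label{product}
Let $R$ be regular and let $I=I_1\cdots I_r$ be a saturated factorization into $\m$-primary ideals. Then $\calR(I)$ is almost Gorenstein if and only if the following three conditions hold.
\begin{enumerate}[$(1)$]
\item Each $\calR(I_i)$ is almost Gorenstein.
\item For $i\ne j$ there are $a\in I_i$ and $b\in I_j$ with $I_iI_j=aI_j+bI_i$.
\item At most one of the $I_i$ is not contracted.
\end{enumerate}
\end{thm}

Section 2 collects tools, many of them variants of arguments in \cite{L1,R,GMTY1,GMTY}. The three theorems are proved in Sections 3, 4, and 5, and Section 6 contains examples.

The letters $I,I',I_i,L,\fka,\fkb$ denote $\m$-primary ideals, and ``complete'' means integrally closed. We write $K$ for the quotient field of $R$, $\ell$ for length, and $\ol B$ for the normalization of a domain $B$. A fractional ideal is a nonzero finitely generated $R$-submodule of $K$. A tuple of elements of finitely generated modules $M_i$ is \emph{general} if its residue lies in a suitable nonempty Zariski open subset of $\prod M_i/\m M_i$.

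\section{Preliminaries}

A \emph{model} is a scheme $X_\fkb=\Proj\calR(\fkb)$. We use the following results of Zariski and Lipman (\cite{ZS}, \cite[Proposition 1.2, Theorems 7.1 and 12.1]{L1}).
\begin{itemize}
\item Products of complete ideals are complete. Hence $\calR(\ol I)$ is the normalization of $\calR(I)$.
\item Every model is dominated by a regular one, and $\rmH^1(X,\calO_X)=0$ for every normal model $X$.
\item On a regular model, an invertible sheaf of nonnegative degree on each curve of the closed fiber is generated by its global sections.
\end{itemize}
For a fractional ideal $M$ and $X=X_\fkb$ put
$$M^X=\rmH^0(X,M\calO_X)=\bigcup_{n\ge0}(\fkb^nM:_K\fkb^n).$$
Then $M^X\subseteq MV$ for every valuation ring $V$ between $R$ and $K$. Thus $I^X\subseteq\ol I$, with equality if $X$ is normal and $I\calO_X$ is invertible. The ideal $I$ is stable if and only if $\calR(I)$ is Cohen-Macaulay \cite{GS}. In that case $I^2=QI$ for every minimal reduction $Q$, and by \cite[Theorem 4.1]{L2}
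\begin{equation}\label{stable}
\rmH^1(X_I,\calO_{X_I})=0,\qquad I^{X_I}=I.
\end{equation}

Let $\calB(I)$ be the finite set of local rings of $X_I$ at the generic points of its closed fiber. They are one-dimensional subrings of $K$, and they correspond to the minimal primes $P$ of $\m\calR(I)$. If $B$ corresponds to $P$, then $\calR(I)_P\cong B(T)$, the localization of $B[T]$ at the extended maximal ideal. At all other primes of height one $\calR(I)$ is regular. Hence $\varepsilon(I)=\max\{\e(B)\mid B\in\calB(I)\}$.

For $B\in\calB(I)$ let $B^L=B[L/c]$ be the blow-up of $LB$, where $c\in L$ satisfies $c\ol B=L\ol B$. Every curve in the closed fiber of $X_{IL}\subseteq X_I\times_RX_L$ maps onto a curve in $X_I$ or in $X_L$. Therefore $\calB(IL)$ consists of the localizations at maximal ideals of the rings $B^L$ with $B\in\calB(I)$ and $B^I$ with $B\in\calB(L)$.

Multiplicity does not increase on passing from $B$ to a localization of a ring between $B$ and $\ol B$. If $R$ is regular and $Q=(a,b)$ is a reduction of $I$, the only member of $\calB(Q)$ is $R[T]_{\m R[T]}/(a-bT)$, of multiplicity $\rmo(Q)=\rmo(I)$. This proves $\varepsilon(I)\le\rmo(I)$.

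\subsection*{Compatible ideals}
Fractional ideals $M,N$ are called \emph{compatible} if $MN=aN+bM$ for some $a\in M$ and $b\in N$. By Nakayama's lemma the equality then holds for general $a,b$. For $\m$-primary ideals this is joint reduction number zero, and $I$ is stable exactly when it is compatible with itself. We call $M$ \emph{contracted} if it is compatible with $\m$.

\begin{lem}\label{koszul}
Let $X=X_\fkb$ satisfy $\rmH^1(X,\calO_X)=0$. Let $M,N$ be fractional ideals such that $N\calO_X$ is invertible and $MB$ is principal for all $B\in\calB(\fkb)$. Then $(MN)^X=aN^X+bM^X$ for some $a\in M$ and $b\in N$. In particular, if $M^X=M$ and $N^X=N$, then $M$ and $N$ are compatible.
\end{lem}

\begin{proof}
Choose $a$ with $aB=MB$ for all $B\in\calB(\fkb)$. Then $a$ generates $M\calO_X$ at all but finitely many closed points. Choose $b$ generating $N\calO_X$ at those points. The Koszul sequence
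$$0\to\calO_X\to M\calO_X\oplus N\calO_X\to MN\calO_X\to0$$
of $a,b$ is exact, and we take global sections.
\end{proof}

Taking $X=X_{LL'}$, we recover the fact that any two complete ideals $L,L'$ are compatible \cite{R}. So complete ideals are stable and contracted.

\begin{lem}\label{contracted}
A fractional ideal $M$ is contracted if and only if $M^{X_\m}=M$. Products of contracted fractional ideals are contracted.
\end{lem}

\begin{proof}
If $\m M=yM+\m h$ and $\m N=yN+\m h'$ with a common general $y$, then $\m MN=yMN+\m hh'$. The ``if'' part follows from Lemma \ref{koszul}. For the converse it suffices to prove $\m M:_K\m=M$ for every contracted $M$, since this then applies to all $\m^nM$. Let $z\m\subseteq\m M=yM+\m h$. After subtracting an element of $M$ from $z$ we have $yz\in hR$. Let $\p$ be a prime of height one. If $y\notin\p$, then $z\in hR_\p$. If $y\in\p$, then $z\in M_\p=hR_\p$ by Nakayama's lemma. Hence $z\in hR\subseteq M$.
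\end{proof}

We detect stability by comparing the numbers
$$\lambda(I)=\ell(\ol I/I),\qquad \delta(I)=\lim_{n\to\infty}\ell(\ol I^{\,n}/I^n)/n=\e_1(\ol I)-\e_1(I),$$
where $\e_1$ is the first Hilbert coefficient. For $B\in\calB(I)$ let $d_B(I)=\e(\calR(I)/P)$, which is the degree of $I\calO_{X_I}$ on the corresponding curve. The associativity formula gives
\begin{equation}\label{delta}
\delta(I)=\sum_{B\in\calB(I)}d_B(I)\,\ell_B(\ol B/B).
\end{equation}
On a curve in $X_{I_1I_2}$ the degree of $I_1I_2$ is the sum of the degrees of $I_1$ and $I_2$. Computing these by the projection formula, we get
\begin{equation}\label{deltaprod}
\delta(I_1I_2)=\sum_{B\in\calB(I_1)}d_B(I_1)\,\ell_B(\ol B/B^{I_2})+\sum_{B\in\calB(I_2)}d_B(I_2)\,\ell_B(\ol B/B^{I_1}).
\end{equation}
We also need a length formula. Let $a,b$ be a system of parameters, $N$ a maximal Cohen-Macaulay module of rank one, and $N_1\supseteq aN$, $N_2\supseteq bN$ submodules of finite colength. Since $a,b$ is $N$-regular, $(a,b)N/(aN_2+bN_1)\cong N/N_2\oplus N/N_1$. Thus
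\begin{equation}\label{length}
\ell(N/(aN_2+bN_1))=\ell(R/(a,b))+\ell(N/N_1)+\ell(N/N_2).
\end{equation}

\begin{lem}\label{ineq}
\begin{enumerate}[$(1)$]
\item $\delta(I)\le\lambda(I)$, with equality if and only if $I$ is stable.
\item $\lambda(I_1I_2)\le\lambda(I_1)+\lambda(I_2)$, with equality if and only if $I_1$ and $I_2$ are compatible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) One has $\e_0(I)-\e_1(I)\le\ell(R/I)$, with equality exactly for stable ideals (\cite{No,Hu,O}). Subtract the equality for $\ol I$.

(2) By Lemma \ref{koszul} on the normalization of $X_{I_1I_2}$, we have $\ol{I_1I_2}=a\ol{I_2}+b\ol{I_1}$ for general $a\in I_1$, $b\in I_2$. By \eqref{length} the ideal $aI_2+bI_1$ has colength $\lambda(I_1)+\lambda(I_2)$ in $\ol{I_1I_2}$.
\end{proof}

\begin{prop}\label{compatible}
If $I_1$ and $I_2$ are compatible, then $I_1B$ and $I_2B$ are principal for all $B\in\calB(I_1)\cup\calB(I_2)$, and this union is $\calB(I_1I_2)$. If $I_1$ and $I_2$ are stable, the principality conversely implies that they are compatible and that $I_1I_2$ is stable.
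\end{prop}

\begin{proof}
Let $I_1I_2=aI_2+bI_1$ and $\calR=\calR(I_1)$. The module $N=I_2\calR/b\calR$ is finitely generated over $R[at]$, so $\dim N/\m N\le1$. Hence $N$ vanishes at the minimal primes of $\m\calR$, that is, $I_2B=bB$ for $B\in\calB(I_1)$. The first assertion follows by symmetry. In the situation of the second, \eqref{deltaprod} and Lemma \ref{ineq} give
$$\delta(I_1I_2)=\delta(I_1)+\delta(I_2)=\lambda(I_1)+\lambda(I_2)\ge\lambda(I_1I_2)\ge\delta(I_1I_2),$$
so equality holds throughout.
\end{proof}

\begin{lem}\label{saturate}
If $I=I_1\cdots I_r$ is stable, then $I=I_1'\cdots I_r'$ for some pairwise compatible stable ideals with $I_i\subseteq I_i'\subseteq\ol{I_i}$.
\end{lem}

\begin{proof}
Let $X=X_I$ and $I_i'=I_i^X$. The sheaves $I_i'\calO_X=I_i\calO_X$ are invertible, and $I_1'\cdots I_r'\subseteq I^X=I$. By \eqref{stable} and Lemma \ref{koszul}, $I_i'$ and $I_j'$ are compatible for all $i,j$, including $i=j$.
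\end{proof}

\subsection*{The canonical module}
Fix a fractional ideal $\omega$ that is a canonical module of $R$, with $\omega=R$ if $R$ is regular. For a stable ideal $I$ with minimal reduction $Q$ put
$$W(I)=Q\omega:_\omega I\supseteq I\omega.$$
The description of $\rmK_{\calR(I)}$ below is known (\cite{U}, \cite[Section 2]{GMTY2}).

\begin{lem}\label{canonical}
Let $I$ be stable, $\calR=\calR(I)$, $\calS=\calR(Q)$, and $W=W(I)$. Then
$$\rmK_\calR(1)\cong\omega\calS:\calR=W\calR.$$
The module $W$ does not depend on $Q$, $\ell(\omega/W)=\ell(I/Q)$, and $W^{X_I}=W$.
\end{lem}

\begin{proof}
Let $Q=(a,b)$. As $\calS\cong R[T_1,T_2]/(aT_2-bT_1)$, we have $\rmK_\calS(1)\cong\omega\calS$, whence $\rmK_\calR(1)\cong\omega\calS:\calR$. Since $\calR=\calS+\calS It$ and $Q^n\omega/Q^{n+1}\omega$ is a direct sum of copies of $\omega/Q\omega$, the degree $n$ part of this colon is $Q^nW$. So the colon is $W\calR$, and $I^nW=Q^nW$. Isomorphic submodules of finite colength in $\omega$ coincide, because $\Hom(\omega,\omega)=R$; this proves the independence of $Q$. The length formula follows from $W/Q\omega\cong\Hom(R/I,\omega/Q\omega)$ by Matlis duality. Finally, if $zI^n\subseteq I^nW$, then $z\in\omega$ and $a^nzI\subseteq I^{n+1}W\subseteq Q^{n+1}\omega$. Thus $zI\subseteq Q\omega$.
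\end{proof}

The next statement is our working form of the criterion \cite[Theorem 2.3]{GMTY1}.

\begin{prop}\label{criterion}
$\calR(I)$ is almost Gorenstein if and only if $I$ is stable, every $B\in\calB(I)$ is Gorenstein, and $W(I)$ is contracted.
\end{prop}

\begin{proof}
We may assume that $I$ is stable, and we use the notation of Lemma \ref{canonical}. The modules to be examined are $C=W\calR/h\calR$ with $0\ne h\in W$. The module $C_0=W/hR\subseteq\omega/hR$ is zero or Cohen-Macaulay of dimension one, so $\mu(C)=\mu(C_0)\le\e_\m(C_0)$. We claim that
$$\e_\fkM(C)=\e_\m(C_0)+\sum_{B\in\calB(I)}d_B(I)\,\ell_B(WB/hB).$$
In the associativity formula, the minimal primes of $\m\calR$ contribute the last sum. The other primes of height one in the support of $C$ are $P=\p R[t]\cap\calR$, with $\p$ of height one in $R$. For these, $\ell(C_P)=\ell((C_0)_\p)$. Moreover $\calR/P$ is finite and birational over $(R/\p)[bt]$ for general $b\in I$, and $(\m,bt)$ generates a reduction of its graded maximal ideal. So it has multiplicity $\e(R/\p)$, and the claim follows.

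Therefore $\mu(C)=\e_\fkM(C)$ if and only if $WB=hB$ for all $B$ and $\m C_0=yC_0$ for some $y\in\m$. The first condition forces $h\notin\m W$, and then the second reads $\m W=yW+\m h$. Each of the two equalities holds for general $h$ once it holds for one $h$. Since $WB$ is a canonical module of $B$, it is principal exactly when $B$ is Gorenstein.
\end{proof}

\begin{prop}\label{leibniz}
Let $I_1,I_2$ be compatible stable ideals and $W_i=W(I_i)$. Then
$$W(I_1I_2)=I_1W_2+I_2W_1=aW_2+bW_1$$
for general $a\in I_1$ and $b\in I_2$.
\end{prop}

\begin{proof}
The ideal $I_1I_2$ is stable by Proposition \ref{compatible}. Take general $a,a'\in I_1$ and $b,b'\in I_2$. Then $Q_1=(a,a')$ and $Q_2=(b,b')$ are reductions of $I_1$ and $I_2$, and
$$I_1I_2=aI_2+bI_1=aI_2+b'I_1=a'I_2+bI_1.$$
If a valuation $v$, nonnegative on $R$, has $v(a)>v(I_1)$, then $v(a')=v(I_1)$ and $v(b')=v(I_2)$. The same follows from $v(b)>v(I_2)$. So $Q=(ab,a'b')$ is a reduction of $I_1I_2$. We have
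$$bW_1\cdot I_1I_2=bW_1(aI_2+b'I_1)\subseteq ab\,\omega+bb'Q_1\omega\subseteq Q\omega.$$
By symmetry $aW_2+bW_1\subseteq W(I_1I_2)$. By \eqref{length} the ideals $(a,b)$, $(a,b')$, $(a',b)$ all have colength $s=\ell(R/I_1I_2)-\ell(R/I_1)-\ell(R/I_2)$. Hence $\ell(R/Q)=\ell(R/Q_1)+\ell(R/Q_2)+2s$, and
$$\ell(\omega/W(I_1I_2))=\ell(I_1I_2/Q)=\ell(\omega/W_1)+\ell(\omega/W_2)+s.$$
By \eqref{length} this is also the colength of $aW_2+bW_1$. So the two modules are equal. The remaining equality holds because general elements generate $I_1$ and $I_2$.
\end{proof}

\begin{cor}\label{contractedcase}
If $I$ is contracted and stable, then $W(I)$ is contracted. Hence, for contracted $I$, the ring $\calR(I)$ is almost Gorenstein if and only if $I$ is stable and every $B\in\calB(I)$ is Gorenstein.
\end{cor}

\begin{proof}
For general $y\in\m$ and $a\in I$ we have $W(\m I)=yW(I)+aW(\m)$. Let $z\in W(I)^{X_\m}\subseteq\omega$. Then $yz\in W(\m I)^{X_{\m I}}=W(\m I)$. Since $a,y$ is $\omega$-regular, $z\in W(I)+a\omega=W(I)$. Now apply Lemma \ref{contracted} and Proposition \ref{criterion}.
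\end{proof}

\begin{lem}\label{generators}
Let $I$ be stable. Then $I\,W(\m)\subseteq\m W(I)$. If $R$ is regular, then $\mu(W(I))=\mu(I)-1$.
\end{lem}

\begin{proof}
Suppose that $R$ is not regular, and let $\q$ be a minimal reduction of $\m$. Then $\m/\q$ is the socle of $R/\q$, so $\ell(\omega/W(\m))=\mu(\omega)$. Thus $W(\m)=\m\omega$, and the inclusion follows from $I\omega\subseteq W(I)$.

Suppose that $R$ is regular. Then $W(\m)=R$ and $W(I)=J:=Q:I$. We may assume $I\ne Q$. We have $I/Q\cong\rmK_{R/J}$ and $J/Q\cong\rmK_{R/I}$, so the Hilbert-Burch theorem gives
$$\mu(I)-2=\mu(I/Q)=\mu(J)-1,\qquad \mu(J/Q)=\mu(I)-1.$$
Hence $\mu(J/Q)=\mu(J)=\mu(I)-1$, and $Q\subseteq\m J$. As this holds for every minimal reduction $Q$, we get $I\subseteq\m J$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with some properties of rings of multiplicity two, going back to Bass \cite{B}.

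\begin{lem}\label{double}
Let $B\in\calB(I)$ with $\e(B)\le2$, and let $N$ be a $B$-module with $B\subseteq N\subseteq\ol B$. Then $N$ is a Gorenstein ring, and $\fkf=B:N$ satisfies $B\cap\fkf\ol B=\fkf$.
\end{lem}

\begin{proof}
Since $\mu_B(\ol B)\le\e(B)$, we can write $\ol B=B+B\theta$. Then $N=B+\fkc\theta$ for an ideal $\fkc$ of $B$, and this is a ring because $\theta^2\in B+B\theta$. Its localizations have multiplicity at most $2$, so they are hypersurfaces. Suppose that $f_1+f_2\theta\in B$ with $f_1,f_2\in\fkf$. Then $f_2\theta\in B$, so $f_2$ lies in the ideal $B:\ol B$ of $\ol B$. Hence $f_2\theta\in B:\ol B\subseteq\fkf$.
\end{proof}

The next formula measures how far $IL$ is from being stable. For earlier results on Cohen-Macaulay Rees algebras of pairs and products of ideals, see \cite{Hy,Na}; the latter treats a complete ideal $L$ when $X_I$ is normal or $L\calO_{X_I}$ is invertible.

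\begin{prop}\label{defect}
Let $I$ be stable and $L$ complete. Then
$$\lambda(IL)-\delta(IL)=\sum_{B\in\calB(I)}d_B(I)\,\ell_B(LB^L/LB).$$
In particular, $IL$ is stable if $\varepsilon(I)\le2$.
\end{prop}

\begin{proof}
Choose a reduction $Q=(a,b)$ of $I$ with $v(b)=v(I)$ for every Rees valuation $v$ of $L$. Then $\ol{IL}:_Rb=L$. For $n\ge1$ we have $\ol I^{\,n}L=Q^{n-1}\ol{IL}$ and $I^nL=Q^{n-1}IL$. So there is a surjection
$$(\ol{IL}/IL)^{\oplus n}\to\ol I^{\,n}L/I^nL,\qquad (u_1,\dots,u_n)\mapsto\sum_{i=1}^nu_ia^{n-i}b^{i-1}.$$
We show that it is injective. An element of the kernel has representatives $u_i\in\ol{IL}$ for which the sum is zero in $R$. As $a,b$ is a regular sequence, $u_i=bz_i-az_{i-1}$ with $z_i\in R$ and $z_0=z_n=0$. By induction on $i$ we get $z_i\in\ol{IL}:_Rb=L$, and hence $u_i\in IL$.

Thus the graded $\calR(I)$-module $L\calR(\ol I)/L\calR(I)$ has Hilbert function $n\lambda(IL)$. The associativity formula yields
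$$\lambda(IL)=\sum_{B\in\calB(I)}d_B(I)\,\ell_B(L\ol B/LB).$$
On the other hand, the members of $\calB(L)$ are normal and $LB^L$ is a principal ideal of $B^L$. So \eqref{deltaprod} gives
$$\delta(IL)=\sum_{B\in\calB(I)}d_B(I)\,\ell_B(L\ol B/LB^L),$$
and the formula follows. If $\e(B)\le2$ and $c\in L$ satisfies $c\ol B=L\ol B$, then $c^{-1}LB$ is a ring by Lemma \ref{double}. Hence it equals $B^L$, and $LB=LB^L$. The last assertion now follows from Lemma \ref{ineq}.
\end{proof}

By Lemma \ref{saturate}, a stable product $IL$ can be rewritten as $I'L$ with $I'$ compatible with $L$. The next two propositions carry the almost Gorenstein property from $I$ to $I'$, and from $I'$ to $I'L$.

\begin{prop}\label{enlarge}
Suppose that $\calR(I)$ is almost Gorenstein and $\varepsilon(I)\le2$. Then $\calR(I')$ is almost Gorenstein for every stable ideal $I'$ with $I\subseteq I'\subseteq\ol I$.
\end{prop}

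\begin{proof}
The members of $\calB(I')$ are localizations of the rings $B^{I'}$ with $B\in\calB(I)$, so they are Gorenstein by Lemma \ref{double}. It remains to show that $W'=W(I')$ is contracted. Let $\calR=\calR(I)$, $\calR'=\calR(I')$, and $W=W(I)$. Choose $h\in W$ with $WB=hB$ for all $B\in\calB(I)$.

Lemma \ref{canonical}, applied with a common minimal reduction, gives $W'\calR'=W\calR:\calR'$. The canonical module $W\calR$ is the intersection of its localizations at the primes of height one, and $\calR'$ agrees with $\calR$ at the primes not containing $\m$. Hence
$$W'=W\cap\bigcap_{B\in\calB(I)}h\fkf_B,\qquad\text{where }\fkf_B=B:B^{I'}.$$
Let $z\in(W')^{X_\m}$. Since $W$ is contracted, $z\in W\subseteq hB$. Also $z\in W'\ol B\subseteq h\fkf_B\ol B$, because $\ol B$ is a semilocal principal ideal domain. By Lemma \ref{double} we get $z\in h\fkf_B$ for every $B$. So $z\in W'$, and Lemma \ref{contracted} applies.
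\end{proof}

\begin{prop}\label{multiply}
Suppose that $I$ and $L$ are compatible, that $L$ is contracted, and that $\calR(I)$ and $\calR(L)$ are almost Gorenstein. Then $\calR(IL)$ is almost Gorenstein.
\end{prop}

\begin{proof}
By Proposition \ref{compatible}, $IL$ is stable and the members of $\calB(IL)$ are Gorenstein. Take general $a\in I$, $c\in L$, $y\in\m$, and $h\in W(I)$. Then $\m W(I)=yW(I)+\m h$, and Proposition \ref{leibniz} gives
$$W(IL)=aW(L)+cW(I),\qquad \m W(L)\subseteq W(\m L)=yW(L)+cW(\m).$$
Since $aW(\m)\subseteq\m W(I)$ by Lemma \ref{generators}, we obtain
$$\m W(IL)\subseteq yaW(L)+c\,\m W(I)=yW(IL)+\m ch.$$
So $W(IL)$ is contracted, and Proposition \ref{criterion} applies.
\end{proof}

We turn to the converse, which needs no hypothesis on $I$.

\begin{prop}\label{converse}
Let $B\in\calB(I)$ with $\e(B)\ge3$. Then there is a complete $\m$-primary ideal $L$ such that $B^L$ is a local ring that is not Gorenstein.
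\end{prop}

\begin{proof}
Let $\n$ be the maximal ideal of $B$, and let $v_1,\dots,v_s$ be the normalized valuations of the localizations of $\ol B$. Choose a regular model $Y=X_\fkb$ dominating $X_I$, and let $E$ be its reduced closed fiber. Each $v_i$ is the valuation of a component $E_i$ of $E$. The curve $E$ is connected, and its components are projective lines over finite extensions of $k$. At least one of them is $\mathbb P^1_k$; in case (a) take the strict transform of the first exceptional curve. Hence $\rmH^0(\calO_E)=k$.

\emph{Step 1. There is a divisor $D$ with support $E$ such that $\rmH^0(\calO_D)=k$ and the coefficients $d_i$ of the $E_i$ in $D$ satisfy $d_i\ge v_i(\n)$, with equality for at least one $i$.}

We use a computation sequence in the sense of Laufer \cite{La}. Put $D_0=E$. If some component $F$ of $E$ has $D_j\cdot F>0$, put $D_{j+1}=D_j+F$. The exact sequence
$$0\to\calO_F(-D_j)\to\calO_{D_{j+1}}\to\calO_{D_j}\to0$$
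shows by induction that $\rmH^0(\calO_{D_j})=k$. Write $\fkb\calO_Y=\calO_Y(-A)$. Then $D_j\le A$ for all $j$: if $D_j\le A$ and their coefficients at $F$ agree, then $D_j\cdot F\le A\cdot F\le0$. So the sequence stops at a divisor $Z$ with $Z\cdot F\le0$ for all $F$. The sheaf $\calO_Y(-Z)$ is generated by its global sections, which lie in $\m$. Hence the coefficient of $E_i$ in $Z$ is at least $v_i(\m)\ge v_i(\n)$. Let $D$ be the first $D_j$ that satisfies all the required inequalities. One of them is an equality, since the coefficients start at $1$ and increase in steps of $1$.

Put $\fkd=\{z\in K\mid v_i(z)\ge d_i\text{ for all }i\}$. This is an ideal of $\ol B$ contained in $\n\ol B$.

\emph{Step 2. There is a complete ideal $L$ with $B^L=B+\fkd$.}

Replacing $\fkb$ by a power, we may assume that $\fkb\calO_Y(-D)$ is generated by its module $\fkc_0$ of global sections. Since $X_{I\fkb}=Y$ is normal, $B^\fkb=\ol B$. So $\fkb^nB=\fkb^n\ol B$ for some $n$. Let $f\in\fkb^{n+1}$ be general. By Bertini's theorem $f\calO_Y=\fkb^{n+1}\calO_Y(-H)$, where $H$ meets $E$ transversally at regular points of $E$. Put
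$$\mathcal J=f\calO_Y+\fkb^{n+1}\calO_Y(-D),\qquad L=\rmH^0(Y,\mathcal J),\qquad \fkc=\rmH^0(Y,\fkb^{n+1}\calO_Y(-D)).$$
At a closed point, the stalk of $\mathcal J$ is either principal, or a principal ideal times $(u,w^d)$ for a regular system of parameters $u,w$. These stalks are integrally closed, so $L$ is complete. Multiplication by $f$ identifies $\calO_D$ with $\mathcal J/\fkb^{n+1}\calO_Y(-D)$. As $\rmH^0(\calO_D)=k$, it follows that $L=fR+\fkc$. Moreover
$$f\fkd\supseteq\fkc B\supseteq\fkc_0\fkb^nB=\fkc_0\fkb^n\ol B=f\fkd.$$
Thus $f^{-1}LB=B+\fkd$. This is a subring of $\ol B$, so it equals $B^L$.

\emph{Step 3. The ring $B'=B+\fkd$ is local and not Gorenstein.}

Since $\fkd\subseteq\n\ol B$, the ring $B'$ is local with maximal ideal $\n'=\n+\fkd$. It has the same residue field $\kappa$ as $B$, and $\n'\ol B=\n\ol B=\xi\ol B$ for a general $\xi\in\n$. Hence
$$\ell(B'/\xi B')=\dim_\kappa\ol B/\xi\ol B=\e(B)\ge3.$$
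Suppose that $B'$ is Gorenstein. Then the socle of $B'/\xi B'$ lies in the square of its maximal ideal. As $\fkd\n'=\xi\fkd\subseteq\xi B'$, we get $\fkd\subseteq\xi B'+\xi^2\ol B$. So the image of the ideal $\xi^{-1}\fkd$ in $\ol B/\xi\ol B$ is contained in the proper subfield $\kappa$, and it must be zero. Thus $\fkd\subseteq\xi^2\ol B$. This contradicts the equality $d_i=v_i(\n)=v_i(\xi)$ of Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$ If $\varepsilon(I)\ge3$, Proposition \ref{converse} provides a complete ideal $L$ for which $\calB(IL)$ contains a non-Gorenstein ring. This contradicts Proposition \ref{criterion}.

$(2)\Rightarrow(1)$ Let $L$ be complete. Then $\calR(L)$ is almost Gorenstein by Corollary \ref{contractedcase}, and $IL$ is stable by Proposition \ref{defect}. By Lemma \ref{saturate} we have $IL=I'L$, where $I'$ is stable, compatible with $L$, and lies between $I$ and $\ol I$. Apply Propositions \ref{enlarge} and \ref{multiply}.

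For contracted $I$, the equivalence of (2) and (3) follows from Corollary \ref{contractedcase} and Lemma \ref{double}.
\end{proof}

\begin{remark}\label{rational}
Let $R$ satisfy (b) except for rationality, and suppose that condition (1) holds for a single $I$. Choose a complete $L$ such that $X_L$ is regular and dominates $X_I$. Then $X_{IL}=X_L$, and $\calR(IL)$ is Cohen-Macaulay. By \cite[Theorem 4.1]{L2} we get $\rmH^1(X_L,\calO_{X_L})=0$, so $R$ is a rational singularity after all.
\end{remark}

\section{Proof of Theorem \ref{transform}}

Write $Y=X_\fkb$ with $\fkb$ complete. The results of Section 2 apply to each regular local ring $\calO_{Y,p}$. Below, sums and unions run over the finitely many closed points $p$ at which $I_p$ is a proper ideal. For the blow-up of $\m$ in a regular local ring, the stability assertion of the next lemma is due to Conca, De Negri, Jayanthan, and Rossi \cite[Section 3]{CDJR}.

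\begin{lem}\label{local}
Let $I$ be contracted from $Y$, and suppose that all proper transforms $I_p$ are stable. Then $I$ is stable and contracted, and $\calB(I)$ and $\bigcup_p\calB(I_p)$ have the same non-regular members.
\end{lem}

\begin{proof}
By Lemma \ref{koszul}, $I$ is compatible with $\m$ and with $\fkb$. The model $X_{I\fkb}$ is the blow-up of $Y$ along the ideals $I_p$. So Proposition \ref{compatible} gives
$$\calB(I)\cup\calB(\fkb)=\calB(I\fkb)=\calB(\fkb)\cup\bigcup_p\calB(I_p).$$
The members of $\calB(\fkb)$ are regular, which proves the last assertion. By \eqref{deltaprod} and \eqref{delta},
$$\delta(I)=\delta(I\fkb)=\sum_p[k(p):k]\,\delta(I_p)=\sum_p[k(p):k]\,\lambda(I_p).$$
Since $I=I^Y$, the module $\ol I/I$ embeds in $\rmH^0(Y,\ol I\calO_Y/I\calO_Y)$, whose length is at most the last sum. Hence $\lambda(I)\le\delta(I)$, and $I$ is stable.
\end{proof}

The following lemma is close to the results on socle ideals in \cite[Section 4]{GMTY1}.

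\begin{lem}\label{socle}
Let $R$ be regular, let $Q=(a,b)\subseteq\m^3$ be a parameter ideal, and put $I=Q:\m$. Then $I^2=QI$, and some member of $\calB(I)$ is not Gorenstein.
\end{lem}

\begin{proof}
The equality $I^2=QI$ holds for all parameter ideals $Q\subseteq\m^2$ by \cite{CP}. It implies $\m I=Q\cap\m I=\m Q$, and $W(I)=\m$. Let $(B,\n)$ be the only member of $\calB(Q)$. Then $\n=\m B$ and $\e(B)\ge3$. The members of $\calB(I)$ are the localizations of $B'=b^{-1}IB$, and $W(I)B'=b^{-1}\m IB=\n$. If all of them were Gorenstein, then $\n=\xi B'$ for some $\xi\in\n$. Then $\n^2=\xi\n$, so $\e(B)=\mu(\n)\le2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transform}]
$(1)\Rightarrow(2)$ Each $I_p$ is a reduction of $\fka_p$, so it has order at most $2$. If it is proper, it is stable by \cite[Lemma 3.6]{GMTY}, and $\varepsilon(I_p)\le2$. By Lemma \ref{local}, $I$ is stable and contracted with $\varepsilon(I)\le2$. These three properties pass to the powers of $I$.

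$(2)\Rightarrow(3)$ This is clear.

$(3)\Rightarrow(1)$ Suppose that $\rmo(\fka_p)\ge3$, and let $(S,\m_S)$ be the local ring of $Y$ at $p$. Choose a reduction $Q=(a,b)$ of $\fka$ such that $aB=\fka B$ for all $B\in\calB(\fkb)$. Every transform of $Q$ is a parameter ideal or the unit ideal, and $QS=gQ_p$ with $Q_p\subseteq\m_S^3$. Let $\mathcal I\supseteq Q\calO_Y$ be the ideal sheaf that agrees with $Q\calO_Y$ outside $p$ and has stalk $g(Q_p:\m_S)$ at $p$. Put $I=\rmH^0(Y,\mathcal I)$.

The support of $\mathcal I/a\calO_Y$ is finite over $R$, so this sheaf is generated by its global sections. These lift to $\mathcal I$ because $\rmH^1(Y,\calO_Y)=0$. Hence $I\calO_Y=\mathcal I$, the ideal $I$ is contracted from $Y$, and $I_p=Q_p:\m_S$. Since $\mathcal I$ is integral over $Q\calO_Y$, we have $\ol I=\fka$. By Lemmas \ref{socle} and \ref{local}, $I$ is stable and $\calB(I)$ contains a non-Gorenstein ring. So $\calR(I)$ is not almost Gorenstein.
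\end{proof}

\section{Proof of Theorem \ref{product}}

In this section $R$ is regular. For an ideal $J$ of finite colength put
$$\nu(J)=\rmo(J)+1-\mu(J).$$
Then $\nu(J)\ge0$ by the Hilbert-Burch theorem, with equality if and only if $J$ is contracted \cite[Proposition 2.1]{GMTY}. The case $J=R$ is included.

\begin{prop}\label{nu}
Let $I_1,\dots,I_r$ be pairwise compatible stable ideals, and let $I$ be their product. Then $I$ is stable, $\calB(I)=\bigcup_i\calB(I_i)$, and
$$\nu(W(I))=\min_{1\le i\le r}\Big\{\nu(W(I_i))+\sum_{j\ne i}\nu(I_j)\Big\}.$$
\end{prop}

\begin{proof}
By Proposition \ref{compatible} and induction on $i$, the ideal $I_1\cdots I_{i-1}$ is stable, its set $\calB$ is $\bigcup_{j<i}\calB(I_j)$, and it is compatible with $I_i$. This gives the first two assertions. By Proposition \ref{leibniz} we have $W(I)=\sum_iW(I_i)\prod_{j\ne i}I_j$, so
$$\rmo(W(I))=\min_i\Big\{\rmo(W(I_i))+\sum_{j\ne i}\rmo(I_j)\Big\}.$$
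If $L,L'$ are compatible, then general $a\in L$, $b\in L'$ give an exact sequence $0\to R\to L\oplus L'\to LL'\to0$ with $1\mapsto(a,-b)$. As $a\notin\m L$, we get $\mu(LL')=\mu(L)+\mu(L')-1$. With Lemma \ref{generators} this yields, for each $i$,
$$\mu(W(I))=\sum_j(\mu(I_j)-1)=\mu(W(I_i))+\sum_{j\ne i}(\mu(I_j)-1).$$
Subtraction gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Suppose that $\calR(I)$ is almost Gorenstein. Then $I$ is stable. Since the factorization is saturated, $I_i'=I_i$ in Lemma \ref{saturate}. So the $I_i$ are stable and pairwise compatible, which proves (2). By Propositions \ref{criterion} and \ref{nu}, the members of all $\calB(I_j)$ are Gorenstein, and there is an $i$ such that $W(I_i)$ and all $I_j$ with $j\ne i$ are contracted. This proves (3). Condition (1) follows from Proposition \ref{criterion} for $I_i$ and from Corollary \ref{contractedcase} for the other factors.

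Conversely, assume (1)--(3), and choose $i$ such that $I_j$ is contracted for all $j\ne i$. As $W(I_i)$ is contracted, Proposition \ref{nu} shows that $I$ satisfies the conditions of Proposition \ref{criterion}.
\end{proof}

For a stable ideal $I$ the factorization $I\cdots I$ of $I^n$ is saturated, by \eqref{stable}. So contractedness is forced as soon as one passes to a power.

\begin{cor}
Let $R$ be regular, $I$ stable, and $n\ge2$. Then $\calR(I^n)$ is almost Gorenstein if and only if $I$ is contracted and $\calR(I)$ is almost Gorenstein. \qed
\end{cor}

\section{Analysis of certain examples}

Let $R$ be regular with $\m=(x,y)$. Let $2\le m<n$ be coprime integers, and let $H$ be a numerical semigroup containing $m$, $n$, and $n-m$. Any $H$ occurs in this way, with $m$ large and $n=2m+1$. Put
$$I_H=(x^iy^j\mid ni+mj-mn\in H).$$

\begin{prop}\label{monomial}
The ideal $I=I_H$ is contracted and stable of order $m$. Moreover $\ell(\ol I/I)=|\mathbb N\setminus H|$, and $\varepsilon(I)$ is the least positive element of $H$. The ring $\calR(I)$ is almost Gorenstein if and only if $H$ is symmetric, and $I$ satisfies the conditions of Theorem \ref{main} if and only if $2\in H$.
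\end{prop}

\begin{proof}
Let $v$ be the monomial valuation with $v(x)=n$ and $v(y)=m$, and put $Q=(x^m,y^n)$. The product of two monomials in $I$ has value at least $2mn$, so it is divisible by $x^m$ or $y^n$, and the quotient lies in $I$. Thus $I^2=QI$. From $n-m\in H$ we get $\m I=yI+\m x^m$. For each $s\in\mathbb N\setminus H$ there is exactly one monomial of value $mn+s$, and these are all the monomials in $\ol I\setminus I$. Hence $\lambda(I)=|\mathbb N\setminus H|$.

The only Rees valuation of $Q$ is $v$, and its residue field is generated over $k$ by $x^m/y^n$. So $\calB(I)=\{B\}$, where $\ol B$ is the valuation ring of $v$, the rings $B$ and $\ol B$ have the same residue field, and $d_B(I)=1$. The value semigroup $v(B)$ contains $H$, and
$$|\mathbb N\setminus v(B)|=\delta(I)=\lambda(I)=|\mathbb N\setminus H|.$$
Therefore $v(B)=H$. By Kunz's theorem \cite{Ku}, $B$ is Gorenstein if and only if $H$ is symmetric. Now apply Corollary \ref{contractedcase} and Theorem \ref{main}.
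\end{proof}

\begin{ex}
Take $m=3$ and $n=7$. For $H=\langle2,3\rangle$ we get $I=(x^3,x^2y^3,xy^6,y^7)$. It satisfies the conditions of Theorem \ref{main}, although its first quadratic transform has order $3$.

For $H=\langle3,4\rangle$ we get $I=(x^3,x^2y^5,xy^6,y^7)$, and $\calR(I)$ is almost Gorenstein, in agreement with \cite[Theorem 4.2]{GMTY}. For $L=(x,y^4)$ the ring $B^L=B[y^4/x]$ has value semigroup $\langle3,4,5\rangle$. So $\calR(IL)$ is not almost Gorenstein.
\end{ex}

\begin{ex}
In Theorem \ref{main} the ideal $L$ cannot be replaced by a contracted ideal of order $2$. Consider the contracted ideals
$$I_1=(x^2,xy^3,y^4),\qquad I_2=(x^2+xy^2,xy^3,y^4).$$
Both have integral closure $\fka^2$, where $\fka=(x,y^2)$. The only member $B$ of $\calB(I_1I_2)$ contains $x^2/y^4$ and $(x^2+xy^2)/y^4$, hence also $x/y^2$. So $B=\ol B$ and $\delta(I_1I_2)=0$. But $xy^3\in\m\fka^2$, so the image of $I_1I_2$ in the five-dimensional space $\fka^4/\m\fka^4$ has dimension at most $4$. Thus $\lambda(I_1I_2)>0$, and $\calR(I_1I_2)$ is not even Cohen-Macaulay.
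\end{ex}

Theorem \ref{product} has been proved only for regular rings, and its proof uses that the order is a valuation. Over a singular $R$, Proposition \ref{multiply} still shows that conditions (1)--(3) are sufficient. We leave the converse direction open.

\begin{ques}
Which condition should replace (3) in Theorem \ref{product} when $R$ is a non-regular rational singularity?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BF}
{\sc V. Barucci and R. Fr\"oberg}, One-dimensional almost Gorenstein rings, {\em J. Algebra} {\bf 188} (1997), 418--442.

\bibitem{B}
{\sc H. Bass}, On the ubiquity of Gorenstein rings, {\em Math. Z.} {\bf 82} (1963), 8--28.

\bibitem{CDJR}
{\sc A. Conca, E. De Negri, A. V. Jayanthan, and M. E. Rossi}, Graded rings associated with contracted ideals, {\em J. Algebra} {\bf 284} (2005), 593--626.

\bibitem{CP}
{\sc A. Corso and C. Polini}, Links of prime ideals and their Rees algebras, {\em J. Algebra} {\bf 178} (1995), 224--238.

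\bibitem{EY}
{\sc N. Endo and K.-i. Yoshida}, Nearly Gorenstein blow-up algebras over two-dimensional regular local rings, arXiv:2607.24019.

\bibitem{GMP}
{\sc S. Goto, N. Matsuoka, and T. T. Phuong}, Almost Gorenstein rings, {\em J. Algebra} {\bf 379} (2013), 355--381.

\bibitem{GMTY1}
{\sc S. Goto, N. Matsuoka, N. Taniguchi, and K.-i. Yoshida}, The almost Gorenstein Rees algebras over two-dimensional regular local rings, {\em J. Pure Appl. Algebra} {\bf 220} (2016), 3425--3436.

\bibitem{GMTY}
{\sc S. Goto, N. Matsuoka, N. Taniguchi, and K.-i. Yoshida}, On the almost Gorenstein property in the Rees algebras of contracted ideals, arXiv:1604.04747.

\bibitem{GMTY2}
{\sc S. Goto, N. Matsuoka, N. Taniguchi, and K.-i. Yoshida}, Almost Gorenstein Rees algebras of $p_g$-ideals, good ideals, and powers of the maximal ideals, {\em Michigan Math. J.} {\bf 67} (2018), 159--174.

\bibitem{GS}
{\sc S. Goto and Y. Shimoda}, On the Rees algebras of Cohen-Macaulay local rings, {\em Lecture Notes in Pure and Appl. Math.} {\bf 68}, Dekker, 1982, 201--231.

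\bibitem{GTT}
{\sc S. Goto, R. Takahashi, and N. Taniguchi}, Almost Gorenstein rings -- towards a theory of higher dimension, {\em J. Pure Appl. Algebra} {\bf 219} (2015), 2666--2712.

\bibitem{Hu}
{\sc C. Huneke}, Hilbert functions and symbolic powers, {\em Michigan Math. J.} {\bf 34} (1987), 293--318.

\bibitem{Hy}
{\sc E. Hyry}, The diagonal subring and the Cohen-Macaulay property of a multigraded ring, {\em Trans. Amer. Math. Soc.} {\bf 351} (1999), 2213--2232.

\bibitem{Ku}
{\sc E. Kunz}, The value-semigroup of a one-dimensional Gorenstein ring, {\em Proc. Amer. Math. Soc.} {\bf 25} (1970), 748--751.

\bibitem{La}
{\sc H. B. Laufer}, On rational singularities, {\em Amer. J. Math.} {\bf 94} (1972), 597--608.

\bibitem{L1}
{\sc J. Lipman}, Rational singularities, with applications to algebraic surfaces and unique factorization, {\em Publ. Math. IH\'ES} {\bf 36} (1969), 195--279.

\bibitem{L2}
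{\sc J. Lipman}, Cohen-Macaulayness in graded algebras, {\em Math. Res. Lett.} {\bf 1} (1994), 149--157.

\bibitem{Na}
{\sc Y. Nakamura}, On the Cohen-Macaulay property of $R(I,J)$ and rational singularities of Rees algebras (in Japanese), {\em RIMS K\^oky\^uroku} {\bf 964} (1996), 132--137.

\bibitem{No}
{\sc D. G. Northcott}, A note on the coefficients of the abstract Hilbert function, {\em J. London Math. Soc.} {\bf 35} (1960), 209--214.

\bibitem{O}
{\sc A. Ooishi}, $\Delta$-genera and sectional genera of commutative rings, {\em Hiroshima Math. J.} {\bf 17} (1987), 361--372.

\bibitem{R}
{\sc D. Rees}, Hilbert functions and pseudo-rational local rings of dimension two, {\em J. London Math. Soc.} {\bf 24} (1981), 467--479.

\bibitem{U}
{\sc B. Ulrich}, Ideals having the expected reduction number, {\em Amer. J. Math.} {\bf 118} (1996), 17--38.

\bibitem{ZS}
{\sc O. Zariski and P. Samuel}, {\em Commutative Algebra}, Vol. II, Appendix 5, Van Nostrand, 1960.

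\end{thebibliography}
\end{document}
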